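\documentclass[a4paper,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\thethm.\arabic*),leftmargin=*}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
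\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Un}{U}

\title[The Miyaoka-Yau equality and hyperbolicity]{The Miyaoka-Yau equality and non-hyperbolic canonical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that canonical models attaining equality in the Miyaoka-Yau inequality
need not be Kobayashi-hyperbolic, answering a question left open by Greb,
Kebekus, Peternell and Taji. There are examples in every dimension $n\geq 2$,
with isolated terminal singularities if $n\geq 3$. We also construct a single
terminal canonical model that attains equality and contains a birational copy
of every complex variety of dimension at most three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Yau, \cite{Yau77}, the Chern classes of a projective manifold
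$X$ of dimension $n\geq 2$ with ample canonical bundle satisfy
\begin{equation}\label{eq:MY}\tag{$\ast$}
  \bigl(2(n+1)\cdot c_2(\cT_X)-n\cdot c_1(\cT_X)^2\bigr)\cdot[K_X]^{n-2}\geq 0,
\end{equation}
with equality precisely when $X$ is covered by the unit ball $\bB^n$. One
numerical identity therefore controls all subvarieties of $X$. If equality
holds, then $X$ is Kobayashi-hyperbolic, and each of its subvarieties is of
general type.

Greb, Kebekus, Peternell and Taji extended Inequality~\eqref{eq:MY} and the
uniformisation theorem to singular canonical models, using orbifold Chern
classes, \cite{GKPT19, GKPT20}. Equality now characterises quotients of the
ball by groups that act freely in codimension one. The smooth locus of such a
quotient is hyperbolic, \cite[Cor.~1.4]{GKPT19}. A surface found by Keum shows
that hyperbolicity need not extend across klt singularities, but that surface is
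not of general type. For canonical singularities, which are the ones that occur
on canonical models of manifolds of general type, the question is left open in
\cite[Sect.~9.3]{GKPT19}.

\subsection{Main results of this paper}

Hyperbolicity fails for canonical and even for terminal singularities. In
dimensions up to three, the Miyaoka-Yau equality puts no restriction at all on
the birational type of a subvariety, however large the codimension of the
singular locus.

\begin{thm}[A canonical model containing all threefolds]\label{thm:universal}
  For every number $c\geq 2$ there exists a projective variety $X$ with the
  following properties.
  \begin{enumerate}
  \item The variety $X$ has terminal quotient singularities and is smooth in
    codimension $c$.
  \item The divisor $K_X$ is ample, and equality holds in \eqref{eq:MY}.
  \item Every complex variety of dimension at most three is birational to a
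    subvariety of $X$ that meets $X_{\reg}$.
  \end{enumerate}
\end{thm}

Theorem~\ref{thm:universal} follows from a general embedding theorem. The
terminology is explained in Section~\ref{sec:notation}. The point is that the
group $\Lambda$ may contain reflections, so that $Z$ may well be rational.

\begin{thm}[Embedding theorem]\label{thm:embedding}
  Let $\Lambda$ be a congruence subgroup of the unitary group of an admissible
  Hermitian lattice of signature $(d,1)$, and let $Z:=\bB^d/\Lambda$. For every
  $c\geq 2$ there exists a singular ball quotient $X$ with terminal
  singularities, smooth in codimension $c$, and a closed embedding
  $Z\hookrightarrow X$ whose image meets $X_{\reg}$.
\end{thm}

These varieties have very large dimension. A second, explicit construction
works in every dimension and gives isolated singularities. It also shows that
the local type of the singularities does not decide hyperbolicity.

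\begin{thm}[Examples with isolated singularities]\label{thm:isolated}
  Let $n\geq 2$ and $a_1,\dots,a_n\in\{1,2,3,4\}$. There exists a finite,
  quasi-\'etale morphism $X'\to X$ between $n$-dimensional singular ball
  quotients such that the following holds.
  \begin{enumerate}
  \item Both varieties are singular, and all their singular points are of type
    $\frac15(a_1,\dots,a_n)$.
  \item The variety $X$ contains a smooth rational curve.
  \item The variety $X'$ is Kobayashi-hyperbolic.
  \end{enumerate}
\end{thm}

\begin{cor}[Non-hyperbolic canonical models]\label{cor:main}
  For every $n\geq 2$ there exists an $n$-dimensional projective manifold of
  general type whose canonical model attains equality in \eqref{eq:MY} and is
  not Kobayashi-hyperbolic. If $n\geq 3$, the canonical model can be chosen with
  isolated terminal singularities.
\end{cor}

\subsection{Outline of the proof}

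A quotient $\bB^d/\Lambda$ can be rational when $\Lambda$ contains many
elements of finite order. The same elements usually produce branch divisors or
non-canonical singularities. We separate these two effects by placing $\bB^d$
inside a larger ball and letting $\Lambda$ act on the new coordinates through a
finite quotient. This does not change $\bB^d/\Lambda$, but it does change the
eigenvalues at the fixed points. A congruence subgroup then enlarges $\Lambda$
to a lattice of the larger ball.

The enlarged group has new elements of finite order, and all of them must be
controlled. For Theorem~\ref{thm:embedding}, their eigenvalues are read off
modulo an auxiliary prime. For Theorem~\ref{thm:isolated}, one also needs to
know which eigenspace contains the fixed point. Over $\bZ[e^{2\pi i/5}]$, this
archimedean information turns out to be encoded in a discriminant modulo five.

\subsection{Structure of the paper}

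Section~\ref{sec:notation} fixes notation. Section~\ref{sec:embedding} proves
Theorem~\ref{thm:embedding}, and Section~\ref{sec:universal} applies it to a
unirational fourfold to obtain Theorem~\ref{thm:universal}.
Section~\ref{sec:criterion} contains a criterion for hyperbolicity, which enters
the proof of Theorem~\ref{thm:isolated} in Section~\ref{sec:isolated}.
Section~\ref{sec:further} records what remains open.

\subsection{Earlier work}

The closest earlier example is Keum's quotient of a fake projective plane by an
automorphism of order seven, \cite{Keum08}, discussed in
\cite[Sect.~9.4]{GKPT19}. Sufficient conditions for the hyperbolicity of
singular quotients of bounded domains, and for their subvarieties to be of
general type, are studied in \cite{CGR19, CDG22}.

Rational quotients of the ball by groups with reflections go back to Picard and
were studied systematically by Deligne and Mostow, \cite{DM86}, whose period map
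we use. The groups of Section~\ref{sec:isolated} are modelled on those that
uniformise Hirzebruch's covers of the plane branched along the complete
quadrangle, \cite{Hir83, YY84}. Three further ideas are borrowed. Adding copies
of a regular representation to make fixed loci small is the device of the
Godeaux-Serre construction, \cite{Ser58}. The use of an involution to embed a
geodesic subvariety is familiar from the work of Millson and Raghunathan,
\cite{MR81}. The weight function of Section~\ref{sec:criterion} is of the kind
used by Hwang and To, \cite{HT99}.

\section{Notation and standard facts}\label{sec:notation}

\subsection{Global conventions}

Varieties are complex and irreducible. For the singularities of the minimal
model program we follow \cite{KM98}. On a singular variety, the Chern classes in
\eqref{eq:MY} are the orbifold Chern classes of \cite[Sect.~3]{GKPT19}. A finite
morphism is \emph{quasi-\'etale} if it is \'etale in codimension one.

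\subsection{The ball and its quotients}

Let $h$ be a Hermitian form of signature $(n,1)$ on $\bC^{n+1}$, linear in the
first variable. We view $\bB^n$ as the set of lines on which $h$ is negative,
and normalise the distance by
\[
  \cosh^2\dist([x],[y])=\frac{|h(x,y)|^2}{h(x,x)\,h(y,y)}.
\]
Suppose that $\gamma\in\Un(h)$ fixes a point $[x]\in\bB^n$, with eigenvalue
$\eta_0$ on $x$ and eigenvalues $\eta_1,\dots,\eta_n$ on $x^\perp$. In ball
coordinates centred at $[x]$, the element $\gamma$ then acts linearly, with
eigenvalues $\eta_j/\eta_0$. We write $\eta_j/\eta_0=e^{2\pi i\theta_j}$ with
$0\leq\theta_j<1$ and set $\age\gamma:=\sum_j\theta_j$.

\begin{defn}[Singular ball quotient]
  A \emph{singular ball quotient} is a variety $\bB^n/\Gamma$, where $n\geq2$
  and where $\Gamma<\Un(h)$ is a discrete, cocompact subgroup, none of whose
  non-scalar elements fixes a divisor pointwise.
\end{defn}

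\begin{rem}
  The definition in \cite[Thm.~1.3]{GKPT19} asks that the action be free in
  codimension two. All our examples of dimension at least three meet this
  stricter condition. Our surfaces, like Keum's, have isolated fixed points.
\end{rem}

\begin{fact}[Singular ball quotients attain equality]\label{fact:MY}
  A singular ball quotient $X$ is projective, $K_X$ is ample, and equality holds
  in \eqref{eq:MY}. The singular locus of $X$ is the image of the set of points
  fixed by a non-scalar element.
\end{fact}

Indeed, Selberg's lemma gives a quasi-\'etale Galois cover of $X$ by a smooth,
compact ball quotient, and \cite[Lem.~3.16]{GKPT19} applies. The last assertion
follows from purity of the branch locus.

\begin{fact}[{Reid-Tai criterion, \cite[Thm.~3.21]{Kol13}}]\label{fact:RT}
  A singular ball quotient $\bB^n/\Gamma$ has canonical singularities if
  $\age\gamma\geq1$ for every non-scalar $\gamma\in\Gamma$ that has a fixed
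  point. It has terminal singularities if the inequality is always strict.
\end{fact}

\subsection{Arithmetic groups}

\begin{defn}[Admissible Hermitian lattice]
  Let $E\subset\bC$ be a CM field of degree at least four. An \emph{admissible
  Hermitian lattice of signature $(n,1)$}, where $n\geq1$, is an $\cO_E$-lattice
  $L$ in a Hermitian $E$-vector space that has signature $(n,1)$ at the given
  infinite place of $E$ and is positive definite at all others.
\end{defn}

We write $\Un(L)$ for the group of isometries that preserve $L$. For
$0\neq m\in\cO_E$, let $\Un(L,m)$ be the normal subgroup of elements that act
trivially on $L/mL$. A \emph{congruence subgroup} of $\Un(L)$ is a subgroup
containing some $\Un(L,m)$.

\begin{fact}[Arithmetic lattices]\label{fact:arith}
  If $L$ is admissible of signature $(n,1)$, then $\Un(L)$ is discrete and
  cocompact in $\Un(n,1)$, \cite{BHC62}. In particular, points of $\bB^n$ have
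  finite stabilisers. For integers $m\geq3$, the group $\Un(L,m)$ is torsion
  free, by Minkowski's lemma.
\end{fact}

The unitary group of a lattice that is positive definite at every infinite place
is finite.

\section{The embedding theorem}\label{sec:embedding}

\subsection{Preparation for the proof of Theorem~\ref*{thm:embedding}}

\begin{lem}[Embedded geodesic subvarieties]\label{lem:embed}
  Let $L=L'\oplus L''$ be an orthogonal sum, where $L'$ is admissible of
  signature $(d,1)$ and $L''$ is positive definite at every infinite place. Let
  $\bB^d\subset\bB^n$ be the corresponding balls. Let
  $H<\Un(L')\times\Un(L'')$ be any subgroup, and let $N\lhd\Un(L)$ be a torsion
  free, normal subgroup of finite index. Set
  \[
    \Gamma:=H\cdot N\quad\text{and}\quad
    \Gamma':=\Gamma\cap\bigl(\Un(L')\times\Un(L'')\bigr).
  \]
  Then the stabiliser in $\Gamma$ of any point of $\bB^d$ lies in $\Gamma'$, and
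  the natural map $\bB^d/\Gamma'\to\bB^n/\Gamma$ is a closed embedding.
\end{lem}

\begin{proof}
  The involution $\sigma:=\Id_{L'}\oplus(-\Id_{L''})$ fixes $\bB^d$ pointwise
  and commutes with $H$. Hence $\sigma\gamma\sigma\gamma^{-1}\in N$ for all
  $\gamma\in\Gamma$. Suppose that $x$ and $\gamma x$ both lie in $\bB^d$. Then
  $\sigma\gamma\sigma\gamma^{-1}$ fixes $\gamma x$, has finite order, and is
  therefore trivial. So $\gamma$ preserves the eigenspaces of $\sigma$, which
  means that $\gamma\in\Gamma'$.

  This proves the assertion on stabilisers, and shows that the map is injective.
  It is proper because its source is compact. Near the image of $x\in\bB^d$, it
  is the map $\bB^d/\Gamma_x\to\bB^n/\Gamma_x$. Every $\Gamma_x$-invariant germ
  of a holomorphic function on $\bB^d$ extends to $\bB^n$, and averaging makes
  the extension invariant. The map is thus surjective on local rings.
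\end{proof}

\subsection{Proof of Theorem~\ref*{thm:embedding}}

\subsubsection*{Step 1: Construction of the group}

Let $L'$ be the given lattice. Choose an integer $m\geq3$ with
$\Un(L',m)\subseteq\Lambda$ and set $G:=\Lambda/\Un(L',m)$. The scalars in
$\Lambda$ form a finite group $S\subset\cO_E^*$ of roots of unity. As
$\Un(L',m)$ is torsion free, we can view $S$ as a central subgroup of $G$.

Choose an integer $k>2c$ and consider the $G$-module
\[
  L'':=\bigl(\cO_E[G]\otimes_{\cO_E[S]}\cO_E\bigr)^{\oplus k},
\]
where $S$ acts on $\cO_E$ by multiplication. It is free of rank
$r:=k\cdot[G:S]>2c$. Representatives of $G/S$ give a basis on which $G$ acts by
monomial matrices whose non-zero entries lie in $S$. Declaring this basis
orthonormal, we obtain a $G$-invariant Hermitian form that is positive definite
at every infinite place.

The orthogonal sum $L:=L'\oplus L''$ is admissible of signature $(n,1)$, where
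$n=d+r$. The diagonal action defines an injective homomorphism
$\iota:\Lambda\to\Un(L)$, with $\iota(s)=s\cdot\Id_L$ for $s\in S$. Choose a
prime number $\ell$ that does not divide $|G|$, and set
\[
  \Gamma:=\iota(\Lambda)\cdot\Un(L,m\ell)\quad\text{and}\quad X:=\bB^n/\Gamma.
\]
An element $\iota(\lambda)$ is trivial modulo $m$ if and only if
$\lambda\in\Un(L',m)$. Reduction modulo $m$ therefore gives a homomorphism
$\Gamma\to G$. It sends $\iota(\lambda)$ to the class of $\lambda$, and its
kernel $\Gamma\cap\Un(L,m)$ is torsion free.

\subsubsection*{Step 2: Elements of finite order}

\begin{claim}\label{claim:eigen}
  Let $\gamma\in\Gamma$ be non-scalar and of finite order. Then there exist an
  integer $e\geq2$ and an element $s\in S$ such that $\gamma^e=s\cdot\Id_L$, and
  such that every $e$-th root of $s$ is an eigenvalue of $\gamma$ of
  multiplicity at least $r/e$.
\end{claim}

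\begin{proof}[Proof of Claim~\ref{claim:eigen}]
  Choose $\lambda\in\Lambda$ with $\gamma\equiv\iota(\lambda)$ modulo $m\ell$,
  and let $g\in G$ be its class. Let $e$ be the order of $g$ in $G/S$ and set
  $s:=g^e\in S$. The element $s^{-1}\gamma^e$ has finite order and lies in the
  kernel of $\Gamma\to G$. Hence $\gamma^e=s\cdot\Id_L$, and $e\geq2$ because
  $\gamma$ is not scalar.

  The element $g$ permutes the coordinate lines of $L''$ in cycles of length
  $e$, and $g^e$ acts as $s$. Its characteristic polynomial on $L''$ is thus
  $(t^e-s)^{r/e}$. Let $\mathfrak l$ be a prime of the ring of all algebraic
  integers that lies over $\ell$. Modulo $\mathfrak l$, the characteristic
  polynomial of $\gamma$ agrees with that of $\iota(\lambda)$, and is therefore
  divisible by $(t^e-s)^{r/e}$. All eigenvalues of $\gamma$ are $e$-th roots of
  $s$, and these roots remain distinct modulo $\mathfrak l$ because
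  $\ell\nmid e$. The bound on the multiplicities follows.
\end{proof}

\subsubsection*{Step 3: The singularities of $X$}

Let $\gamma\in\Gamma$ be a non-scalar element that fixes a point $[x]\in\bB^n$.
It has finite order, so Claim~\ref{claim:eigen} applies. The eigenvalue of
$\gamma$ on $x$ is one of the $e$-th roots of $s$. Dividing by it, we see that
every non-trivial $e$-th root of unity occurs at least $r/e$ times among the
eigenvalues of $\gamma$ on the tangent space at $[x]$. The fixed locus of
$\gamma$ therefore has codimension at least
\[
  \frac re\cdot(e-1)\geq\frac r2>c,
\]
and
\[
  \age\gamma\geq\frac re\cdot\sum_{j=1}^{e-1}\frac je
  =\frac{r(e-1)}{2e}\geq\frac r4>1.
\]
So $X$ is a singular ball quotient. By Facts~\ref{fact:MY} and \ref{fact:RT}, it
is smooth in codimension $c$ and has terminal singularities.

\subsubsection*{Step 4: End of proof}

Apply Lemma~\ref{lem:embed} with $H=\iota(\Lambda)$ and $N=\Un(L,m\ell)$. We
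claim that $\Gamma'=\iota(\Lambda)$. Let $(\gamma',\gamma'')\in\Gamma'$ be
congruent to $\iota(\lambda)=(\lambda,g)$ modulo $m\ell$. Then $\gamma''g^{-1}$
lies in the finite group $\Un(L'')$ and is trivial modulo $m$, so $\gamma''=g$
by Minkowski's lemma. Moreover, $\gamma'\lambda^{-1}\in\Un(L',m)$, so that
$\gamma'$ lies in $\Lambda$ and has class $g$. Thus
$(\gamma',\gamma'')=\iota(\gamma')$, as claimed.

We obtain a closed embedding $Z=\bB^d/\Lambda\hookrightarrow X$. A general point
of $\bB^d$ has stabiliser $S$ in $\Lambda$. By Lemma~\ref{lem:embed}, its
stabiliser in $\Gamma$ is $\iota(S)$, which consists of scalars. Its image is
therefore a smooth point of $X$. \qed

\section{A canonical model containing all threefolds}\label{sec:universal}

\subsection{Preparation for the proof of Theorem~\ref*{thm:universal}}

From now on, write $\zeta:=e^{2\pi i/5}$ and $\cO:=\bZ[\zeta]$. The ring $\cO$
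contains the tenth roots of unity. Let $M_{0,7}$ be the moduli space of seven
distinct, ordered points on $\bP^1$. It is an open subset of $\bP^4$. We need
the following special case of the construction of Deligne and Mostow, where
$\langle\cdot\rangle$ denotes the fractional part.

\begin{fact}[{Hypergeometric period map, \cite[Sects.~2, 3 and 12]{DM86}}]\label{fact:DM}
  Let $\mu_1,\dots,\mu_7\in\frac1{10}\bZ\cap(0,1)$ be numbers with sum two.
  There exists an $\cO$-lattice $L$ in a five-dimensional Hermitian space over
  $\bQ(\zeta)$ with the following properties.
  \begin{enumerate}
  \item For $j\in(\bZ/10\bZ)^*$, consider the embedding of $\bQ(\zeta)$ that
    raises tenth roots of unity to the $j$-th power. Up to order, the signature
    at this embedding is
    $\bigl(\sum_i\langle j\mu_i\rangle-1,\ \sum_i\langle-j\mu_i\rangle-1\bigr)$.
  \item There is a locally biholomorphic map from the universal cover of
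    $M_{0,7}$ to the ball $\bB^4$ attached to $j=1$. It is equivariant for a
    homomorphism from $\pi_1(M_{0,7})$ to $\Un(L)$ modulo scalars.
  \end{enumerate}
\end{fact}

\begin{prop}[A unirational quotient]\label{prop:unirational}
  There exists an admissible Hermitian lattice $L$ of signature $(4,1)$ and a
  dominant morphism $M_{0,7}\to\bB^4/\Un(L)$.
\end{prop}

\begin{proof}
  Apply Fact~\ref{fact:DM} to $\mu=\frac1{10}(3,3,3,3,3,3,2)$, one of the
  weights that satisfy Mostow's half-integrality condition, \cite{Mos86}. The
  two infinite places of $\bQ(\zeta)$ correspond to $j=1$ and $j=3$. As
  $\sum_i\langle3\mu_i\rangle=6$, the form is definite at the second place. After
  scaling the form by an element of $\bQ(\sqrt5)$ with suitable signs, $L$ is
  admissible of signature $(4,1)$.

  The period map descends to a holomorphic map $M_{0,7}\to\bB^4/\Un(L)$ with
  open image. On a finite \'etale cover of $M_{0,7}$, it lifts to a holomorphic
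  map to the quotient of $\bB^4$ by a torsion free arithmetic group. The lift is
  algebraic by Borel's theorem, \cite[Thm.~3.10]{Bor72}. Hence so is the
  original map.
\end{proof}

\begin{lem}[Subvarieties of unirational fourfolds]\label{lem:generic}
  Let $Z$ be a four-dimensional variety, $\psi:\bP^4\dashrightarrow Z$ a dominant
  rational map, and $Z^\circ\subseteq Z$ a dense open set. Then every variety of
  dimension $t\leq3$ is birational to a subvariety of $Z$ that meets $Z^\circ$.
\end{lem}

\begin{proof}
  By generic projection, we may assume that the variety is a closed subvariety
  $T\subset\bP^4$. Choose a dense open set $U\subseteq\bP^4$ on which $\psi$ is
  a quasi-finite morphism to $Z^\circ$. The locally closed set
  \[
    R:=\{(x,y)\in U\times U\mid x\neq y\text{ and }\psi(x)=\psi(y)\}
  \]
  has dimension at most four. The group $\PGL_5(\bC)$ acts transitively on the
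  eight-dimensional variety of pairs of distinct points of $\bP^4$. If $g$ is a
  general element, then $gT$ meets $U$. By Kleiman's theorem,
  \cite[Thm.~2]{Kle74}, the set $R\cap(gT\times gT)$ is empty or has dimension
  at most $4+2t-8<t$. Its first projection is thus not dense in $gT$. So
  $\psi|_{gT}$ is generically injective, and hence birational onto its image.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:universal}}

Apply Theorem~\ref{thm:embedding} to the fourfold $Z=\bB^4/\Un(L)$ of
Proposition~\ref{prop:unirational}. The resulting variety $X$ has the first
property by construction, and the second by Fact~\ref{fact:MY}. The third
follows from Lemma~\ref{lem:generic}, with $Z^\circ:=Z\cap X_{\reg}$. \qed

\section{A criterion for hyperbolicity}\label{sec:criterion}

Isolated singularities do not disturb hyperbolicity as long as they are far
apart. We include the short proof, a variant of a standard argument.

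\begin{prop}[Distant fixed points]\label{prop:criterion}
  Let $X=\bB^n/\Gamma$ be a singular ball quotient whose point stabilisers have
  order at most $m$ modulo scalars. Assume that there is a number $\rho>0$ with
  $\sinh^2\rho>m/2$ such that any two distinct points of $\bB^n$ lying over
  singular points of $X$ have distance at least $2\rho$. Then $X$ is
  Kobayashi-hyperbolic.
\end{prop}

\begin{proof}
  Set $s:=\sinh^2\rho$. In ball coordinates $z$, the invariant K\"ahler form is
  \[
    \omega=\ddbar\,p(\log|z|^2),\quad\text{where }p(y):=-\log(1-e^y).
  \]  The function $p$ is convex and has slope $s$ at $y_0:=\log\tanh^2\rho$. Let
  $q$ be its tangent line at $y_0$. The open balls of radius $\rho$ around the
  preimages of singular points are disjoint. On each of them, use ball
  coordinates with the same centre and set $u:=(q-p)(\log|z|^2)$. Set $u:=0$
  elsewhere. The function $u$ is $\Gamma$-invariant, and convexity gives
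  \[
    u\leq0\quad\text{and}\quad\omega+\ddbar u\geq0.
  \]
  Near each centre, $u=s\cdot\log|z|^2+O(1)$.

  Suppose that $f:\bC\to X$ is holomorphic and not constant. The preimage
  $\Sigma$ of the singular set is discrete. On $\bC\setminus\Sigma$, write
  $f^*\omega=w\cdot i\,dt\wedge d\bar t$ and set
  $v:=w\cdot\exp\bigl(\frac ms\cdot u\circ f\bigr)$. The holomorphic sectional
  curvature of the ball gives $\ddbar\log w\geq2\cdot f^*\omega$, and hence
  \begin{equation}\label{eq:ahlfors}
    \ddbar\log v\geq\Bigl(2-\frac ms\Bigr)\cdot f^*\omega
    \geq\Bigl(2-\frac ms\Bigr)\cdot v\cdot i\,dt\wedge d\bar t.
  \end{equation}
  Near a point of $\Sigma$, say $t=0$, the map $f$ lifts to the ball as a
  holomorphic function of $t^{1/e}$, for some $e\leq m$. There we have
  $|z|=O(|t|^{1/e})$ and $w=O(|t|^{2/e-2})$, so that $v=O(|t|^{2/e})$. It follows
  that $\log v$ extends to a subharmonic function on $\bC$, and that
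  \eqref{eq:ahlfors} holds on all of $\bC$ in the sense of currents.

  Since $2-m/s>0$, the Ahlfors-Schwarz lemma, \cite[Lem.~3.2]{Dem97}, applied to
  larger and larger discs, gives $v\equiv0$. This is absurd. So $X$ contains no
  entire curve, and is hyperbolic by Brody's theorem for compact complex spaces,
  \cite[Thm.~3.6.3]{Kob98}.
\end{proof}

\section{Examples with isolated singularities}\label{sec:isolated}

\subsection{Preparation for the proof of Theorem~\ref*{thm:isolated}}

Set
\[
  \varpi:=\zeta-1\quad\text{and}\quad
  \varphi:=\tfrac12(1+\sqrt5)=-\zeta^2-\zeta^3.
\]
The ring $\cO$ is a principal ideal domain. Complex conjugation acts trivially
on $\cO/\varpi\cO=\bF_5$, and $-\varphi$ reduces to the non-square $2\in\bF_5$.
Equip $L:=\cO^{n+1}$, with basis $e_0,\dots,e_n$, with the form
\[
  h(x,y):=-\varphi\cdot x_0\overline{y}_0+x_1\overline{y}_1+\dots+x_n\overline{y}_n.
\]
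The Galois conjugate of $-\varphi$ is positive, so $L$ is admissible of
signature $(n,1)$. As $\varphi$ is a unit, $h$ induces a non-degenerate,
symmetric bilinear form on $\overline L:=L/\varpi L$. We will use the map
\[
  \delta:\Un(L,\varpi)\to\End(\overline L),\qquad
  \gamma\mapsto\frac{\gamma-\Id}{\varpi}\bmod\varpi.
\]
This is a homomorphism to the additive group of $\End(\overline L)$, with kernel
$\Un(L,\varpi^2)$. The next lemma shows that $\delta$ determines how an element
of finite order acts near its fixed points.

\begin{lem}[Elements of finite order]\label{lem:torsion}
  Let $\gamma\in\Un(L,\varpi)$ be of finite order. For $j\in\bF_5$, set
  $L_j:=\ker(\gamma-\zeta^j)\subseteq L$. Then the following holds.
  \begin{enumerate}
  \item\label{il:split} The lattice $L$ is the orthogonal sum of the $L_j$, and
    $\overline L_j:=L_j/\varpi L_j$ is the $j$-eigenspace of $\delta(\gamma)$.
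  \item\label{il:sign} The space $L_j\otimes_{\cO}\bC$ contains a negative vector
    if and only if the discriminant of $\overline L_j$ is not a square in
    $\bF_5$.
  \end{enumerate}
  In particular, $\Un(L,\varpi^2)$ is torsion free.
\end{lem}

\begin{proof}
  Set $T:=(\gamma-\Id)/\varpi\in\End(L)$. If $\eta$ is an eigenvalue of
  $\gamma$, then $\eta$ is a root of unity and $(\eta-1)/\varpi$ is an algebraic
  integer. Let $\nu$ be a $5$-adic valuation with $\nu(5)=1$, so that
  $\nu(\varpi)=1/4$. For $\eta\neq1$, the number $\nu(\eta-1)$ equals
  $1/(4\cdot5^{k-1})$ if $\eta$ has order $5^k$, and is zero otherwise. It
  follows that $\eta^5=1$.

  So $T$ is diagonalisable, with eigenvalues among the numbers
  $t_j:=(\zeta^j-1)/(\zeta-1)$. We have $t_j\equiv j$ modulo $\varpi$, and
  $t_i-t_j$ is a unit of $\cO$ for $i\neq j$. The projections
  $\prod_{i\neq j}(T-t_i)/(t_j-t_i)$ onto the eigenspaces therefore preserve $L$.
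  Since eigenspaces of a unitary map for distinct roots of unity are orthogonal,
  this proves \ref{il:split}.

  The Gram determinant $D_j$ of $L_j$ lies in $\bZ[\varphi]$. It is a unit,
  because $\prod_jD_j$ is one. It is positive at the second place, where $h$ is
  definite. The units of $\bZ[\varphi]$ are the numbers $\pm\varphi^k$, so that
  $D_j=(-\varphi)^k$ for some $k\in\bZ$. Since $h$ has signature $(n,1)$, the
  space $L_j\otimes_{\cO}\bC$ contains a negative vector if and only if $D_j<0$,
  that is, if and only if $k$ is odd. This is also the condition for the residue
  $2^k$ of $D_j$ to be a non-square, which proves \ref{il:sign}.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:isolated}}

\subsubsection*{Step 1: Construction of $X$}

Multiplying all weights by an element of $\bF_5^*$ does not change the type of
the singularity, so we may assume that $a_1=1$. Set
\[
  \tau:=\diag(1,\zeta^{a_1},\dots,\zeta^{a_n}),\qquad
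  \Gamma:=\langle\tau\rangle\cdot\Un(L,\varpi^2),\qquad X:=\bB^n/\Gamma.
\]
Writing $A:=\delta(\tau)=\diag(0,a_1,\dots,a_n)$, we have
$\Gamma=\delta^{-1}(\bF_5\cdot A)$.

\subsubsection*{Step 2: The singularities of $X$}

Let $\gamma\in\Gamma$ be a non-trivial element of finite order. Then
$\delta(\gamma)=b\cdot A$ for some $b\in\bF_5^*$. The kernel of $b\cdot A$ is the
line spanned by $e_0$, and its discriminant is the non-square $2$. By
Lemma~\ref{lem:torsion}, the $1$-eigenspace of $\gamma$ is a negative line, and
the remaining eigenvalues are $\zeta^{ba_1},\dots,\zeta^{ba_n}$. Their
eigenspaces are positive definite. So $\gamma$ has exactly one fixed point in
$\bB^n$, and acts on the tangent space there with eigenvalues $\zeta^{ba_j}$.

Every point stabiliser injects into $\Gamma/\Un(L,\varpi^2)\cong\bF_5$. It
follows that $X$ is a singular ball quotient whose singular points are all of
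type $\frac15(a_1,\dots,a_n)$. The fixed point of $\tau$ gives one such point.

\subsubsection*{Step 3: A triangle group}

Let $L':=\cO e_0\oplus\cO e_1$, and let $\bD\subset\bB^n$ be the corresponding
disc. We also write $\delta$ for the analogous homomorphism on $\Un(L',\varpi)$.
The vectors $u:=e_1$ and $v:=e_0+\varphi e_1$ have norm one, since
$\varphi^2-\varphi=1$. For $w\in\{u,v\}$, consider the complex reflection
\[
  r_w\in\Un(L',\varpi),\qquad r_w(x):=x+\varpi\cdot h(x,w)\cdot w.
\]
It multiplies $w$ by $\zeta$, and so acts on $\bD$ as the rotation through
$2\pi/5$ about the point $p_w:=w^\perp$. We have $p_u=[e_0]$ and
$p_v=[e_0+e_1]$, which gives $\cosh\dist(p_u,p_v)=\varphi$.

In the metric of curvature $-1$ on $\bD$, the two points have distance
$l=2\dist(p_u,p_v)$. Using $\cos(\pi/5)=\varphi/2$, we find
\[
  \cosh l=2\varphi^2-1=\frac{\cos(\pi/5)}{1-\cos(\pi/5)}.
\]
By the hyperbolic law of cosines, $l$ is the side length of the equilateral
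triangle with angles $\pi/5$. The image $\Delta$ of
$\widetilde\Delta:=\langle r_u,r_v\rangle$ in the automorphism group of $\bD$ is
thus the triangle group of type $(5,5,5)$. In particular,
$\bD/\Delta\cong\bP^1$, and the quotient map has exactly three branch points,
one of which is the image of $p_u$.

\subsubsection*{Step 4: The rational curve}

For $g\in\widetilde\Delta$, let $\beta(g)\in\bF_5$ be the $e_0$-coordinate of
$\delta(g)e_1$. This defines a homomorphism with $\beta(r_u)=0$ and
$\beta(r_v)\equiv\varphi\neq0$. It vanishes on scalars, and therefore descends to
$\Delta$. Let $\Delta'\lhd\Delta$ be its kernel. The connected cover
\[
  \bD/\Delta'\to\bD/\Delta\cong\bP^1
\]
is Galois of degree five. It is unbranched over the image of $p_u$, and so has
at most two branch points. By the Riemann-Hurwitz formula,
$\bD/\Delta'\cong\bP^1$.

Let $g\in\widetilde\Delta$ be any element with $\beta(g)=0$. The endomorphism
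$\delta(g)$ is a linear combination of $\delta(r_u)$ and $\delta(r_v)$, and the
coefficient of the latter must vanish. Hence $\delta(g)=b\cdot\diag(0,1)$ for
some $b\in\bF_5$. The isometry
\[
  g\oplus\diag(\zeta^{ba_2},\dots,\zeta^{ba_n})\in\Un(L,\varpi)
\]
is then mapped to $b\cdot A$ by $\delta$, and lies in $\Gamma$. This shows that
every element of $\Delta'$ is induced by an element of $\Gamma$ that preserves
$\bD$.

Lemma~\ref{lem:embed}, applied with $H=\langle\tau\rangle$ and
$N=\Un(L,\varpi^2)$, shows that the image of $\bD$ in $X$ is the smooth curve
$\bD/\Gamma'$. This curve is dominated by $\bD/\Delta'$, and is therefore
rational.

\subsubsection*{Step 5: The hyperbolic cover}

For $k\geq1$, set $N_k:=\Un(L,5^k)$ and
$\Gamma_k:=\langle\tau\rangle\cdot N_k\subseteq\Gamma$. By Step~2, the quotient
$\bB^n/\Gamma_k$ is singular, its singular points are of the required type, and
it is a finite, quasi-\'etale cover of $X$.

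Let $d_k$ be the least distance by which a non-trivial element of $N_k$ moves a
point of $\bB^n$. Up to conjugation, only finitely many elements of the
cocompact group $\Un(L)$ move some point by less than a given amount. The $N_k$
form a decreasing sequence of normal subgroups with trivial intersection. Hence
$d_k\to\infty$.

Let $x\neq y$ be points with non-trivial stabilisers in $\Gamma_k$. Choose
generators $\gamma_x$ and $\gamma_y$ of these stabilisers that lie in the coset
$\tau N_k$. They are distinct, because each has only one fixed point. The
non-trivial element $\gamma_x\gamma_y^{-1}\in N_k$ sends $y$ to $\gamma_xy$, so
that
\[
  d_k\leq\dist(y,\gamma_xy)\leq2\dist(x,y).
\]
For large $k$, Proposition~\ref{prop:criterion} therefore applies with $m=5$,
and shows that $X':=\bB^n/\Gamma_k$ is hyperbolic. \qed

\subsection{Proof of Corollary~\ref*{cor:main}}

Apply Theorem~\ref{thm:isolated} with $a_1=1$, $a_2=4$ and arbitrary remaining
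weights. For every non-trivial element of a stabiliser, the first two
eigenvalues contribute exactly one to the age, and each further eigenvalue
contributes a positive amount. By Fact~\ref{fact:RT}, the variety $X$ is
canonical if $n=2$ and terminal if $n\geq3$. Since $K_X$ is ample, any
projective resolution of $X$ is of general type and has $X$ as its canonical
model. Equality in \eqref{eq:MY} holds by Fact~\ref{fact:MY}, and the rational
curve shows that $X$ is not hyperbolic. \qed

\section{Further directions}\label{sec:further}

The results above settle the hyperbolicity question of \cite{GKPT19}. They are
narrower in scope than the main theorems of that paper, and strengthen neither
the inequality nor the uniformisation theorem. We have not been able to decide
two larger questions.

\subsection{Subvarieties of higher dimension}

We do not know whether every variety, of any dimension, is birational to a
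subvariety of a terminal singular ball quotient. The bound three in
Theorem~\ref{thm:universal} comes only from Proposition~\ref{prop:unirational}.
By Theorem~\ref{thm:embedding} and the argument of Lemma~\ref{lem:generic}, it
would suffice to find unirational subvarieties of unbounded dimension in the
quotients $\bB^d/\Un(L)$, with $L$ admissible.

\subsection{Fundamental groups}

In the smooth case, equality in \eqref{eq:MY} also forces the fundamental group
to be infinite. Our construction gives no control over $\pi_1(X)$. We do not
know whether there are simply connected, terminal singular ball quotients of
arbitrarily large dimension.

\end{document}
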